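\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbb A}
\newcommand{\hA}{\widehat{\mathbb A}}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sB}{\mathsf B}
\newcommand{\sS}{\mathsf S}
\newcommand{\Si}{\Sigma}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Connected sums along arbitrary surfaces]{Donaldson invariants for connected sums along surfaces of arbitrary self-intersection and homology class}
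\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove gluing formulae for the Donaldson invariants of the sum of two four-manifolds with $b^+>1$ along surfaces of self-intersections $n$ and $-n$. The integer $n$ and the homology classes of the surfaces are arbitrary. On the classes orthogonal to the rim tori, the invariants of the sum are a universal bilinear expression in those of the summands, with no hypothesis of simple type and none on $b_1$. For summands of strong simple type and genus at least $2$ we find this expression in closed form. We also show that no such formula holds on the whole second homology.
\end{abstract}

\maketitle

\section{Introduction}

How are the Donaldson invariants of a connected sum along a surface related to those of the summands? Mu\~noz \cite{M1} gave a formula for surfaces of genus $2$ which have self-intersection zero and represent odd homology classes, for summands of simple type with $b_1=0$. He extended it to higher genus in \cite{M2} and constrained the basic classes of such sums further in \cite{M4}. Daemi and Xie \cite{DX} have a version in rank three, and \cite{MST,JM} contain counterparts for the Seiberg--Witten and Ozsv\'ath--Szab\'o invariants. The two conditions on the surfaces are essential to Mu\~noz's method, since they provide a bundle on the neck with no reducible flat connections. For Donaldson invariants outside that setting we know only of work in low genus, by Morgan and Szab\'o, on tori \cite{MS2} and on surfaces of genus $2$ and self-intersection $\pm1$ \cite{MS1}. Here we remove both conditions in every genus.

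Manifolds are smooth, compact and oriented, and four-manifolds and surfaces are connected. Homology has complex coefficients unless otherwise indicated. Put $\A(X)=\Sym^*(H_0(X)\oplus H_2(X))\otimes\bigwedge^*H_1(X)$, let $x$ be the class of a point, and put $\wp=x^2-4$. For $X$ closed with $b^+>1$ and $w\in H^2(X;\ZZ)$, let $D^w_X\colon\A(X)\to\CC$ be the Donaldson invariant and set
$$\DD^w_X(z)=D^w_X\big((1+\tfrac x2)z\big).$$
We omit $w$ when it is zero. The manifold is of \emph{simple type} if $D^w_X$ vanishes on the ideal $(\wp)$, and of \emph{strong simple type} if it vanishes on the ideal generated by $\wp$ and $H_1(X)$. The two notions agree when $b_1=0$.

\begin{prop}[\cite{KM1}, {\cite[Theorem 2]{M5}}]\label{prop:KM}
If $X$ is of strong simple type for one $w$, then it is so for all $w$, and
$$\DD^w_X(e^{D})=e^{Q(D)/2}\sum_K(-1)^{(K\cdot w+w^2)/2}\,a_K\,e^{K\cdot D}.$$
Here $Q$ is the intersection form, the $a_K$ are non-zero rational numbers independent of $w$, and $K$ runs over finitely many characteristic classes modulo torsion, the basic classes.
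\end{prop}

In general $D^w_X$ vanishes on some power of $(\wp)$, by \cite{M4}. So we may insert in it elements of the ring
$$\cO=\varprojlim_k\CC[x]/(\wp^k)=\CC[[x-2]]\times\CC[[x+2]].$$
Fix a closed surface $\Si$ of genus $g\geq1$ and put
$$\A_0=\cO\otimes{\textstyle\bigwedge^*}H_1(\Si),\qquad \hA=\A_0[\Si]=\cO\otimes_{\CC[x]}\A(\Si).$$
Let $N_n$ be the disc bundle over $\Si$ of Euler number $n$, and $Y_n=\partial N_n$.

\begin{defn}
A \textbf{marked manifold} of type $(g,n)$ is a closed four-manifold $X$ with $b^+>1$ together with an embedded surface of genus $g$ and self-intersection $n$, and an identification of a tubular neighbourhood of the surface with $N_n$. We write $X^o$ for the closure of $X-N_n$.
\end{defn}

The homology class of the surface may be even, or zero. The image of $H_2(X^o)$ in $H_2(X)$ is $\Si^\perp$, so $b^+(X^o)>0$.

\begin{defn}
Let $(X_1,\Si_1)$ and $(X_2,\Si_2)$ be marked manifolds of types $(g,n)$ and $(g,-n)$. Their \textbf{connected sum along $\Si$} is $X=X_1\#_\Si X_2=X_1^o\cup X_2^o$, glued by a fixed map $Y_n\to Y_{-n}$ which covers the identity and reflects the fibres. A \textbf{rim torus} is the preimage in the neck of a simple closed curve in $\Si$. We write $\cH\subset H_2(X)$ for the subspace orthogonal to all rim tori.
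\end{defn}

The other fibrewise gluings are obtained by changing the identifications. Note that $b^+(X)>1$. For $n=0$, $\cH$ is the subspace on which the formulae of \cite{M1,M2} express $\DD_X$ in terms of $\DD_{X_1}$ and $\DD_{X_2}$.

A class $D\in\cH$ cuts the neck in a multiple of the fibre, and the fibre is zero in $H_1(Y_n)$ if $n\neq0$. So $D$ has a \emph{splitting} $D=D_1^o+D_2^o$, where $D_i^o$ is a chain in $X_i^o$ which becomes a cycle $D_i$ in $X_i$ on adding $\tau$ times a normal disc, and where $\tau=0$ if $n\neq0$. Then
$$D_1\cdot\Si_1=D_2\cdot\Si_2=\tau,\qquad D^2=D_1^2+D_2^2.$$
Similarly, for any $n$, integral cycles $w_i\subset X_i$ which meet the two neighbourhoods in $p$ normal discs glue to a cycle $w\subset X$. We do not distinguish such cycles from their Poincar\'e duals. Our main results are the following.

\begin{thm}\label{thm:main1}
Let $g\geq2$ and $n\in\ZZ$. Let $(X_1,\Si_1)$ and $(X_2,\Si_2)$ be marked manifolds of types $(g,n)$ and $(g,-n)$, both of strong simple type, with series $\DD_{X_1}=e^{Q/2}\sum a_Ke^K$ and\/ $\DD_{X_2}=e^{Q/2}\sum b_Le^L$. Let $X=X_1\#_\Si X_2$, with a suitable homology orientation. Then for every $D\in\cH$ and every splitting of $D$,
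$$\DD_X(e^D)=2^{7g-9}e^{Q(D)/2}\sum_{\epsilon=\pm1}\epsilon^{g-1}
\sum_{\substack{K\cdot\Si_1=\epsilon(2g-2-n)\\ L\cdot\Si_2=\epsilon(2g-2+n)}}
a_Kb_L\,e^{K\cdot D_1+L\cdot D_2+2\epsilon\tau}.$$
If $X_1$, $X_2$ and $X$ have $b_1=0$, then $X$ is of simple type.
\end{thm}

When $b_1(X_1)=b_1(X_2)=0$, the condition $b_1(X)=0$ is automatic unless both surfaces are zero in homology. We deduce the formula from a result that needs no hypothesis on the marked manifolds.

\begin{thm}\label{thm:main2}
Fix $g\geq1$, integers $n$ and $p$, and $\tau\in\{0,1\}$, with $\tau=0$ if $n\neq0$. There are finitely many elements $\alpha_j,\beta_j$, lying in $\hA$ if $\tau=0$ and in $\hA((t))$ if $\tau=1$, with the following property. For all marked manifolds of types $(g,n)$ and $(g,-n)$, all $w_i$ with $w_i\cdot\Si_i=p$, all homogeneous $z_i\in\A(X_i^o)$, and all $D\in\cH$ split with the given $\tau$,
$$\pm D^w_X(z_1z_2e^{tD})=\sum_j D^{w_1}_{X_1}(z_1\alpha_je^{tD_1})\,D^{w_2}_{X_2}(z_2\beta_je^{tD_2}).$$
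The sign comes from the homology orientations. It is independent of $D$, and depends on the $z_i$ only through the parities of their degrees.
\end{thm}

\begin{rem}
Theorem \ref{thm:main1} for $n=0$, odd surfaces and $b_1=0$ is the formula of \cite{M2}, and of \cite{M1} when $g=2$. We use that formula for one example in each genus, to fix the constant. We do not compute $\alpha_j$ and $\beta_j$ beyond the part detected by manifolds of strong simple type. Neither theorem extends from $\cH$ to $H_2(X)$, by Proposition \ref{prop:sharp}.
\end{rem}

The scheme of proving a universal formula and then evaluating it on blown-up $K3$ surfaces, including the use of a trivial handle, is that of \cite{M1,M2}. The difficulty is to obtain universality in the presence of reducibles. Framed instanton homology \cite{KM3,Sc} avoids reducibles by a connected sum with $T^3$. We sum instead with $F_h\times S^1$, where $F_h$ is a surface of genus $h$, and take an inverse limit over $h$. The resulting groups behave like the minus version of Heegaard Floer homology (compare \cite{ME} for rational homology spheres), and they compute closed Donaldson invariants. We then change the Euler number with the surgery triangle, as Ozsv\'ath and Szab\'o do for circle bundles in \cite{OS2}.

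\section{Applications}

\begin{cor}
In Theorem \ref{thm:main2}, if the invariants of one summand vanish, then $D^w_X$ vanishes on $\CC[x]\otimes\Sym^*\cH$. In Theorem \ref{thm:main1}, if\/ $\DD_X$ does not vanish on $\Sym^*\cH$, then each $\Si_i$ has least genus in its homology class.
\end{cor}

\begin{proof}
The first statement is immediate. In the second, each $X_i$ has a basic class $K$ with $K\cdot\Si_i+\Si_i^2=2g-2$. By Lemma \ref{lem:adj} below, $[\Si_i]$ has no representative of genus $g-1$, and hence none of smaller genus.
\end{proof}

Let $E(k)$, $k\geq2$, be the simply connected elliptic surface with a section of square $-k$, and let $f$ be its fibre. Its series is $e^{Q/2}\sinh^{k-2}f$ \cite{FS2}. Smoothing the union of a section and $g$ fibres gives a surface $S_g$ of genus $g$ and square $2g-k$, with $f\cdot S_g=1$.

\begin{ex}
Let $g\geq2$ and $k_1+k_2=4g$, and sum $E(k_1)$ and $E(k_2)$ along $S_g$. Here $n=2g-k_1$ takes every value with $|n|\leq2g-2$. On $\cH$ we get
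$$\DD_X=\pm2^{3g-5}e^{Q/2}\big(e^{\kappa}+(-1)^{g-1}e^{-\kappa}\big),$$
where $\kappa\cdot D=(k_1-2)f\cdot D_1+(k_2-2)f\cdot D_2+2\tau$.

For an even class, take $h\geq2$ and embed a connected double cover of $S_h\subset E(2h)$ in the tubular neighbourhood of $S_h$. It has genus $2h-1$, square zero and class $2[S_h]$. On $\cH$, the sum of two copies of $E(2h)$ along this surface has series $\pm2^{10h-11}e^{Q/2}\cosh\kappa$, where $\kappa\cdot D=(2h-2)(f\cdot D_1+f\cdot D_2)+2\tau$.
\end{ex}

The next examples will also be used in the proofs. For $n\leq2g-2$, let $B_{g,n}$ be $E(2)$ blown up at $2g-2-n$ points of $S_g$, marked by the proper transform $\Si$. It has type $(g,n)$, and $H_1(B^o_{g,n};\ZZ)=0$ because $f\cdot\Si=1$. Its series is $e^{Q/2}\prod\cosh E_i$. So its basic classes $K=\sum\pm E_i$ have coefficient $2^{-(2g-2-n)}$, and $K\cdot\Si$ takes every value $k\equiv n\pmod 2$ with $|k|\leq2g-2-n$. No two basic classes differ by a multiple of $\Si$, so their restrictions to $\Si^\perp$ are distinct.

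\begin{lem}\label{lem:vanish}
Let $X=X_1\#_\Si X_2$, with $X_1$ simply connected and $H_1(X_2^o;\ZZ)=0$. Suppose that a non-separating curve $\gamma\subset\Si_1$ bounds an embedded disc with interior disjoint from $\Si_1$, and that this disc and a neighbourhood of $\gamma$ in $\Si_1$ lie together in a three-dimensional submanifold of $X_1$. Then all the Donaldson invariants of $X$ vanish.
\end{lem}

\begin{proof}
Along the curve where the disc meets the rim torus over $\gamma$, the fibre direction is normal to the three-dimensional submanifold, so it extends over the disc as a normal field. We can therefore compress the torus to an embedded sphere $S$ of square zero. Take a curve in $\Si$ meeting $\gamma$ once. Since $H_1(X_1^o;\ZZ)$ is generated by the fibre, some lift of this curve to the neck bounds on both sides. This gives an integral class $w$ with $w\cdot S=1$. The corresponding $SO(3)$-bundle has no flat connections over the boundary $S\times S^1$ of a neighbourhood of $S$, so $D^w_X=0$. Proposition \ref{prop:KM} gives the result for all $w$.
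\end{proof}

\begin{prop}\label{prop:sharp}
Let $g\geq2$ and $|n|\leq2g-2$. There are marked manifolds of types $(g,n)$ and $(g,-n)$, of simple type and with $b_1=0$, such that the invariants of $X_1$ vanish and those of $X_1\#_\Si X_2$ do not. So no expression bilinear in the invariants of the summands computes those of the sum on all of $H_2(X)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main1}, $X'=B_{g,n}\#_\Si B_{g,-n}$ is of simple type and has non-zero invariants. Let $T\subset B^o_{g,n}$ be a parallel copy of the rim torus over a non-separating curve. It is odd in $X'$, since every loop in the neck bounds on both sides. Let $X_1$ be the sum of $B_{g,n}$ and $E(2)$ along $T$ and $f$, still marked by $\Si$, and let $X_2=B_{g,-n}$.

The torus $T$ bounds a solid torus in $B_{g,n}$. Lemma \ref{lem:vanish}, applied to a meridian disc, shows that the invariants of $X_1$ vanish. On the other hand $X_1\#_\Si X_2=X'\#_TE(2)$ is a sum along odd tori. By the genus one formula (\cite{MS2}, \cite[\S1]{M2}), its series on the classes orthogonal to the rim tori of $T$ is the product of the series of $X'$, the series of $E(2)$, and a non-zero power series in $T\cdot D$. This is non-zero.
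\end{proof}

\section{Gluing theory}

We specify $U(2)$-bundles by integral cycles $w$ of codimension two, which are mostly left out of the notation in this section. A closed three-manifold $Y$ is \emph{admissible} if $w$ is odd on some closed surface in each component. It then has a finite-dimensional, relatively $\ZZ/8$-graded instanton Floer homology $I(Y)$, defined with the determinant one gauge group. Up to isomorphism it depends only on $w$ modulo $2$. A cobordism $W$ between admissible manifolds and an insertion $z\in\A(W)$ give a map $I(W,z)$, and these maps compose. Disjoint unions give tensor products and reversal of orientation gives duals. The pairing of relative invariants computes $D^w_X$ when a closed $X$ with $b^+>1$ is cut along a connected admissible manifold. See \cite{Do} and \cite[\S7]{KM2}.

We compose homology orientations as in \cite{Sc} and use the Koszul rule for objects of odd degree. The resulting signs are suppressed. They account for the sign in Theorem \ref{thm:main2}.

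For $h\geq1$, put $A_h=F_h\times D^2$ with $w$ odd on $F_h$, and $R_h=\partial A_h$. Let $1_h\in I(R_h)$ be the relative invariant of $A_h$. We shall use the following known results.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}
\item The $\A(F_h)$-module $I(R_h)$ is generated by $1_h$. Its quotient by $x-2$ and $H_1(F_h)$ has dimension $2h-1$. The annihilator of $1_h$ in $\CC[x]$ is $(\wp^{\nu_h})$, where $\nu_h=2\lceil h/2\rceil-1$.
\item For $Y,Y'$ connected and admissible, put $V=I(Y)\otimes I(Y')$. The $1$-handle and $3$-handle cobordisms give an exact sequence
$$V\xrightarrow{\ j_1\ }I(Y\#Y')\xrightarrow{\ j_3\ }V\xrightarrow{\ x\otimes1-1\otimes x\ }V.$$
\item Let $Y\to Y'$ be the cobordism given by a $2$-handle along a framed knot, and $Y'\to Y''$ the one given by a $2$-handle along its $(-1)$-framed meridian. Give the composite a bundle which is odd on its exceptional sphere and admissible on $Y$, $Y'$ and $Y''$. Then the two maps, with that of a third $2$-handle cobordism, form an exact triangle $I(Y)\to I(Y')\to I(Y'')\to I(Y)$.
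\item There are universal series $\sB(x,s)=1+O(s^2)$ and $\sS(x,s)=s+O(s^3)$ in $\mathbb Q[x][[s]]$ such that, on a blow-up with bundle $w+jE$, the insertion $ze^{sE}$ is equivalent to the insertion $\pm z\,\sB(x,s)$ ($j$ even) or $\pm z\,\sS(x,s)$ ($j$ odd) on the original manifold. This holds for closed manifolds and for cobordisms. Also $\sB(2,s)=e^{-s^2/2}\cosh s$.
\item Let $Y$ be connected and admissible, let $W\colon Y\to Y\#(S^1\times S^2)$ be the $1$-handle cobordism, and let $\gamma$ be the new loop. Then $(I(W,1),I(W,\gamma))$ is an isomorphism from $I(Y)^2$ onto $I(Y\#(S^1\times S^2))$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The space $I(R_h)$ is the sum of the two eigenspaces of an involution of degree $4$, and one of them is the ring computed by Mu\~noz (see \cite[\S7]{KM2}). That ring is generated by $1$, and its quotient by $\wp$ and $H_1(F_h)$ has dimension $2h-1$. The eigenvalues of $(F_h,x)$ on it are $(2r,2)$ for $r$ odd and $(2ri,-2)$ for $r$ even, with $|r|<h$ (\cite{M3}, \cite[\S4 and Theorem 5.9]{M4}). Multiplication by $e^{\pi i\deg/4}$ exchanges the two eigenspaces and multiplies $(F_h,x)$ by $(\pm i,-1)$. The two spectra are therefore disjoint, and the first two claims follow. The nilpotency degree of $\wp$ is $\nu_h$ by \cite{CS}, and the same symmetry gives the last claim.

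(2) This is Fukaya's connected sum theorem \cite{Fu}, \cite[\S7.4]{Do}, in the form proved for two admissible bundles in \cite[\S9]{Sc}. The complex of $Y\#Y'$ is equivalent to the cone of $x\otimes1-1\otimes x$, by equivalences which have the two handle maps as components.

(3) This is Floer's triangle; see \cite[\S\S2, 3 and 5]{Sc}. Modulo $2$, the bundle on $Y$ has two extensions which are odd on the exceptional sphere. They correspond to the two lifts of the framed knot in \cite[\S3.1]{Sc}.

(4) This is the blow-up formula of Fintushel and Stern \cite{FS1}. Its proof is local and so applies to cobordisms; see \cite[\S5.1]{BS}.

(5) By (3) for the unknot, the target has dimension at most $2\dim I(Y)$. Composing the two maps with the cancelling $2$-handle gives $(\pm1,0)$. Composing the second map with the $3$-handle gives the map of $(Y\times[0,1])\#(S^1\times S^3)$ with insertion $\gamma$. This is $\pm1$, by the usual effect of an $S^1\times S^3$ summand (compare \cite[Lemma 5.8]{M4}). So the map is injective, and hence bijective.
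\end{proof}

We also use Fukaya--Floer homology (\cite{BD}, \cite[\S3]{M4}), again with the determinant one gauge group. For a loop $\delta$ in an admissible $Y$, the $\CC[[t]]$-module $HFF(Y,\delta)$ is the homology of a finitely generated free complex which reduces at $t=0$ to the Floer complex. It is $I(Y)[[t]]$ when $\delta$ is empty. The cobordism maps and the gluing theorem extend to insertions $ze^{tD^o}$, where $D^o$ is a $2$-chain bounded by the loops. At $t=0$ these maps reduce to the ordinary ones.

\begin{lem}\label{lem:aux}
Let $U$ be a four-manifold with a bundle, and suppose $b^+(U)>0$. Some blow-up $\tilde U$, with a suitable bundle, contains a copy of $A_h$ with the following property. Any insertion $z$ on $U$ can be replaced by an insertion on $\tilde U-A_h$ without changing the invariants of any closed manifold or cobordism containing $U$. For closed manifolds the same holds for insertions $ze^{tD^o}$, where $D^o$ is the part in $U$ of a cycle.
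\end{lem}

\begin{proof}
Let $F'$ be a surface of genus $h\geq1$ representing twice an integral class of positive square. Blow up $(F')^2\geq4$ points of $F'$. The proper transform $F$ has square zero, and the bundle $w+E_1$ is odd on it. Let $y\in\CC[x]\otimes\bigwedge^*H_1(U)$, let $C$ be a $2$-cycle, possibly with $tD^o$ added, and put $c=C\cdot F'$. By the blow-up formula, $ye^C$ can be replaced by
$$\pm y\,(E_1-E_2)\,\sB(x,-c)^{-1}e^{C-cE_3}.$$
Both $E_1-E_2$ and $C-cE_3$ are orthogonal to $F$, so they can be represented away from it. Expanding in $C$ and polarising gives all insertions.
\end{proof}

We now construct Floer groups for bundles which need not be admissible. An element of an $\cO$-module is called \emph{torsion} if a power of $\wp$ kills it. Let $H=(\Si-\text{open disc})\times D^2$, which is a boundary sum of $2g$ copies of $S^1\times D^3$.

\begin{prop}\label{prop:I}
There are $\cO$-modules $\cI(Y)$ for all closed connected based three-manifolds with a bundle, $\cO$-linear maps $\cI(W,z)$ for cobordisms with a framed arc joining the base points, and relative invariants $\phi(Z,z)\in\cI(\partial Z)$ which are $\CC[x]$-linear in $z$. They satisfy $\cI(W,z')\phi(Z,z)=\phi(Z\cup W,z'z)$ and the following.
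\begin{enumerate}
\item The exact triangle and the blow-up formula hold, with no admissibility condition.
\item $\phi(H,\cdot)\colon\A_0\to\cI(\partial H)$ is an isomorphism.
\item $\cI(R_g)=\phi(A_g,\A(F_g))$. It is finite-dimensional and killed by $\wp^{\nu_g}$, and $\phi(A_g,z)$ depends only on $z\cdot1_g\in I(R_g)$.
\item If $b^+(Z)>0$, then $\phi(Z,z)$ is torsion.
\item Let $\partial U=-Y$, $b^+(U)>0$ and $y\in\A(U)$. There is a linear map $\xi\colon\cI(Y)\to\CC$, vanishing on $\wp^k\cI(Y)$ for some $k$, such that $D^w_{U\cup Z}(yz)=\xi(\phi(Z,z))$ for all $(Z,z)$ with $b^+(U\cup Z)>1$.
\end{enumerate}
\end{prop}

\begin{proof}
The submodule $\CC[x]1_{h+1}$ of $I(R_{h+1})$ is free over the self-injective ring $\CC[x]/(\wp^{\nu_{h+1}})$, so it is a direct summand. As $\nu_{h+1}\geq\nu_h$, we may choose a $\CC[x]$-linear map
$$\theta_h\colon I(R_{h+1})\to I(R_h),\qquad\theta_h(1_{h+1})=1_h,\qquad\operatorname{im}\theta_h=\CC[x]1_h,$$
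homogeneous for the grading modulo $2$. Since $\nu_h\to\infty$,
\begin{equation}\label{eq:lim}
\varprojlim I(R_h)=\cO,\quad\text{generated by }(1_h)_h.
\end{equation}

We want to let $\theta_h$ act in the presence of an arbitrary summand $Y$. As it commutes with $x$, it is an element of $I(-R_{h+1})\otimes I(R_h)$ killed by $x\otimes1-1\otimes x$. By Proposition \ref{prop:known}(2), $\theta_h=j_3(\tilde\theta_h)$ for some $\tilde\theta_h\in I((-R_{h+1})\#R_h)$, which we also take homogeneous modulo $2$. Regard the $3$-handle cobordism as a cobordism
$$C_h\colon R_{h+1}\sqcup\big((-R_{h+1})\#R_h\big)\longrightarrow R_h,$$
and fix a framed arc in it from $R_{h+1}$ to $R_h$. Then $I(C_h)(v\otimes\tilde\theta_h)=\theta_h(v)$. For two cobordisms with arcs, let $W\bowtie C$ be the result of removing neighbourhoods of the arcs and gluing. Define
$$\theta^Y_h\colon I(Y\#R_{h+1})\to I(Y\#R_h),\qquad
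v\mapsto I\big((Y\times[0,1])\bowtie C_h\big)(v\otimes\tilde\theta_h),$$
and put
$$\cI(Y)=\varprojlim I(Y\#R_h).$$
All the three-manifolds that occur here are admissible. We do not need independence of the choices. The cylinder on $Y\#R_h$ contains a copy of $A_h$, so $\wp^{\nu_h}$ kills $I(Y\#R_h)$. Hence $\cI(Y)$ is an $\cO$-module.

Given $W\colon Y\to Y'$, put $W^h=W\bowtie(R_h\times[0,1])$. Cutting $W\bowtie C_h$ along $Y'\#R_{h+1}$, or along $Y\#R_h$, shows that
$$\theta_h^{Y'}\circ I(W^{h+1},z)=I(W^h,z)\circ\theta_h^Y.$$
So these maps have a limit $\cI(W,z)$. The same identity holds if $W$ has further admissible boundary components. By \eqref{eq:lim}, $\cI(S^3)=\cO$. We define $\phi(Z,z)$ as the image of $1$ under the map of $Z$ minus a ball. Its $h$-th component is the ordinary relative invariant of the boundary sum $Z\natural A_h$ with insertion $z$.

Inverse limits of finite-dimensional spaces preserve exactness. So (1) follows from Proposition \ref{prop:known}(3) and (4), and (2) follows from Proposition \ref{prop:known}(5) and \eqref{eq:lim}.

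For (3), apply Proposition \ref{prop:known}(2) to $R_g\#R_h$. The maps $j_1$ and $j_3$ are of the form $I(W^h)$, with $W$ a punctured cylinder on $R_g$, so they pass to the limit. This gives an exact sequence
$$I(R_g)\otimes\cO\xrightarrow{\ j_1\ }\cI(R_g)\longrightarrow\ker(x\otimes1-1\otimes x)\subset I(R_g)\otimes\cO.$$
On this kernel $1\otimes\wp^{\nu_g}=\wp^{\nu_g}\otimes1=0$. As $\cO$ has no torsion, the kernel is zero and $j_1$ is onto. Now $j_1(z1_g\otimes c)=c\,\phi(A_g,z)$, so (3) follows from Proposition \ref{prop:known}(1).

For (4), Lemma \ref{lem:aux} writes $\phi(Z,z)$ as the image of $\phi(A_h,1)$ under a cobordism map, and $\phi(A_h,1)$ is torsion by (3).

For (5), apply Lemma \ref{lem:aux} to $U$, and join $A_h$ to the boundary by an arc. Then $\tilde U\cup Z=U'\cup(Z\natural A_h)$, glued along $Y\#R_h$, and neither $U'$ nor its insertion depends on $Z$. Let $\xi$ be the projection to $I(Y\#R_h)$ followed by the pairing with the relative invariant of $U'$.
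\end{proof}

The disc bundle $N_n$ is obtained from $H$ by attaching one $2$-handle with framing $n$. Attaching a second one along the $(-1)$-framed meridian gives a cobordism $W_n\colon Y_n\to Y_{n+1}$ with
$$N_n\cup W_n=N_{n+1}\#\bCP,$$
in which the zero section of $N_n$ has class $\Si-E$. Any bundle on $N_n$ extends to one which is odd on $E$, and blowing down gives a bundle on $N_{n+1}$. Every bundle on $N_{n+1}$ arises in this way, and the parity of $w\cdot\Si+n$ is preserved. Unless we say otherwise, the bundles for successive $n$ are related in this manner. Put
$$G_n=\phi(N_n,\hA)\subset\cI(Y_n).$$

\begin{prop}\label{prop:G}
For every $n$ and every bundle on $N_n$, the following hold.
\begin{enumerate}
\item There is a surjective $\A_0$-linear map $\rho\colon\hA\to\hA$ such that $\cI(W_n)\phi(N_n,\alpha)=\phi(N_{n+1},\rho\alpha)$. The kernel of $\cI(W_n)$ is $\phi(N_n,\A_0)$. Consequently $\cI(W_n)G_n=G_{n+1}$ and $\cI(W_n)^{-1}G_{n+1}=G_n$.
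\item $G_n$ is finitely generated over $\cO$ and contains all the torsion of $\cI(Y_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The blow-up formula gives the first identity, with $\rho(e^{s\Si})=\pm e^{s\Si}\sS(x,-s)$. Thus $\rho(\Si^k)=\pm k\Si^{k-1}$ plus terms of lower degree in $\Si$, and $\rho$ is onto. The kernel is given by Proposition \ref{prop:I}(2) and the exact triangle
\begin{equation}\label{eq:tri}
\cI(\partial H)\longrightarrow\cI(Y_n)\xrightarrow{\ \cI(W_n)\ }\cI(Y_{n+1})\longrightarrow\cI(\partial H).
\end{equation}

(2) Call $(N_n,w)$ \emph{good} if $G_n$ is finite-dimensional and equal to the torsion of $\cI(Y_n)$. By Proposition \ref{prop:I}(3), $N_0$ is good when $w\cdot\Si$ is odd.

If $N_n$ is good, then so is $N_{n+1}$. Indeed $G_{n+1}$ is a quotient of $G_n$, so it is finite-dimensional and torsion. Conversely, let $v\in\cI(Y_{n+1})$ be torsion. The last term of \eqref{eq:tri} is free, so $v=\cI(W_n)v'$ for some $v'$. For large $k$, $\wp^kv'$ lies in the kernel of $\cI(W_n)$, which is contained in the torsion module $G_n$. So $v'$ is torsion. Hence $v'\in G_n$ and $v\in G_{n+1}$.

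In particular $(N_1,w)$ is good when $w\cdot\Si$ is even, and then $G_1=\cI(W_0)\cI(Y_0)$, where $N_0\cup W_0$ carries the cycle $w+E$. To reach the other parity, add to this cycle the zero section $\Si-E$ of $N_0$. Nothing changes on $W_0$. The new bundle is still odd on that zero section, so again $G_0=\cI(Y_0)$. Its class is $w+\Si$, which is even on $E$. The map $e^{s\Si}\mapsto e^{s\Si}\sB(x,-s)$ is an automorphism of the $\A_0$-module $\hA$, so the blow-up formula shows that $\cI(W_0)\cI(Y_0)$ is also the module $G_1$ of $(N_1,w+\Si)$. Hence $(N_1,w+\Si)$ is good, and $(w+\Si)\cdot\Si$ is odd.

It follows that $N_n$ is good for all $n\geq1$ and all bundles. For $n\leq0$, both assertions follow from (1) by downward induction.
\end{proof}

We can now replace one half of a closed manifold by a disc bundle. Fix $n$ and a bundle on $N_n$, and choose a finitely generated $\cO$-submodule $M\subset\hA$ with $\phi(N_n,M)=G_n$. Let $\Delta\subset N_0$ be a normal disc.

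\begin{prop}\label{prop:replace}
Let $\partial Z=Y_n$, $b^+(Z)>0$ and $z\in\A(Z)$. Below, $U=X_1^o$ for an arbitrary marked manifold $X_1$ of type $(g,n)$, the element $y\in\A(U)$ is arbitrary, and all bundles agree with the fixed one on $Y_n$.
\begin{enumerate}
\item There is $\alpha\in M$, independent of $U$ and $y$, such that
$$D^w_{U\cup Z}(yz)=D^{w_1}_{X_1}(y\alpha).$$
\item Let $n=0$ and let $D_Z\subset Z$ be a $2$-chain with boundary $\partial\Delta$. There is $\alpha\in M[[t]]$ such that, for all $U$, $y$ and $D_U\subset U$ with boundary $-\partial\Delta$,
$$D^w_{U\cup Z}(yze^{t(D_U+D_Z)})=D^{w_1}_{X_1}(y\alpha e^{t(D_U+\Delta)}).$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) The element $\phi(Z,z)$ is torsion, so it equals $\phi(N_n,\alpha)$ for some $\alpha\in M$. Apply the functional $\xi$ of Proposition \ref{prop:I}(5).

(2) The cobordisms defining $\theta_h^{Y_0}$ contain the cylinder on $\partial\Delta$, so they also define
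$$\cI_t=\varprojlim HFF(Y_0\#R_h,\partial\Delta).$$
As before, $\wp^{\nu_h}$ kills the $h$-th term, and $Z$ and $N_0$ have relative invariants in $\cI_t$. By Lemma \ref{lem:aux}, the pair $(U,ye^{tD_U})$ gives a $\CC[[t]]$-linear map $\xi_t\colon\cI_t\to\CC[[t]]$ which computes the closed invariants.

Setting $t=0$ gives a map $v\mapsto\bar v$ from $\cI_t$ to $\cI(Y_0)$, whose kernel is $t\cI_t$. Indeed, if $\bar v=0$, the solutions of $tv_h'=v_h$ form a non-empty finite-dimensional affine space for each $h$, and an inverse sequence of such spaces has non-empty limit.

The loop $\partial\Delta$ bounds the core of the handle in $W_0$. With this disc, $W_0$ defines a map $\Omega\colon\cI_t\to\cI(Y_1)[[t]]$ which reduces at $t=0$ to $\cI(W_0)$. Put $V=\Omega^{-1}(G_1[[t]])$. By the blow-up formula, $V$ contains $\phi(N_0,\alpha e^{t\Delta})$ for all $\alpha\in M$. It also contains $\phi(Z,ze^{tD_Z})$, because the coefficients of the image of this element are relative invariants of $Z\cup W_0$, which are torsion.

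Let $v\in V$. Then $\cI(W_0)\bar v\in G_1$, so $\bar v=\phi(N_0,\alpha_0)$ with $\alpha_0\in M$, by Proposition \ref{prop:G}(1). Hence
$$v=\phi(N_0,\alpha_0e^{t\Delta})+tv'.$$
Here $t\,\Omega v'\in G_1[[t]]$, so $v'\in V$ and the step can be repeated. Starting from $v=\phi(Z,ze^{tD_Z})$, we obtain $\alpha=\sum\alpha_kt^k\in M[[t]]$. Applying $\xi_t$ gives the required identity modulo every power of $t$.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
If $\tau=1$, put $\Lambda=\CC[[t]]$, $\cO_\Lambda=\cO[[t]]$ and $M_\Lambda=M[[t]]$. If $\tau=0$, the powers of $D_i^o$ can be absorbed into $z_i$, so we take $D_i^o=0$ and put $\Lambda=\CC$, $\cO_\Lambda=\cO$ and $M_\Lambda=M$. Let $v_i$ run over all the data $(X_i,\Si_i,w_i,z_i,D_i^o)$, with homology orientations, and write
$$P(v_1,v_2)=D^w_X(z_1z_2e^{tD}),\qquad f_{v_i}(\alpha)=D^{w_i}_{X_i}(z_i\alpha e^{tD_i}).$$
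Proposition \ref{prop:replace}, applied to each half in turn, gives elements $\alpha(v_2)\in M_\Lambda$ and $\beta(v_1)$ with
\begin{equation}\label{eq:two}
P(v_1,v_2)=f_{v_1}(\alpha(v_2))=f_{v_2}(\beta(v_1)).
\end{equation}

We claim that the matrix $P$ has finite rank over the field of fractions of $\Lambda$. Let $M'\subset M_\Lambda$ be the common kernel of all the $f_{v_1}$. It is an $\cO_\Lambda$-submodule, because $z_1$ may be replaced by $xz_1$ and each $f_{v_1}$ is killed by a power of $\wp$. By Lemma \ref{lem:aux} applied to $X_2^o$, there is a $k$ depending only on $v_2$ such that inserting $\wp^k$ kills $P(v_1,v_2)$ for every $v_1$. So $\alpha(v_2)$ is torsion in $M_\Lambda/M'$. The ring $\cO_\Lambda$ is Noetherian, so the torsion submodule of $M_\Lambda/M'$ is finitely generated over some $\cO_\Lambda/(\wp^k)$, and hence over $\Lambda$. This proves the claim.

Choose an invertible square submatrix $(P(v_1^k,v_2^j))_{k,j}$ of maximal size, and let $(m_{jk})$ be its inverse. Then
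$$P(v_1,v_2)=\sum_{j,k}P(v_1,v_2^j)\,m_{jk}\,P(v_1^k,v_2).$$
By \eqref{eq:two}, we may take $\alpha_j=\alpha(v_2^j)$ and $\beta_j=\sum_km_{jk}\beta(v_1^k)$.
\end{proof}

For Theorem \ref{thm:main1} we need two lemmas. The first shows that the manifolds $B_{g,n}$ realise all possible values of $K\cdot\Si$. For $n\geq0$ it is the adjunction inequality of \cite{KM1,M5}. For $n<0$ its Seiberg--Witten counterpart is due to Ozsv\'ath and Szab\'o \cite{OS1}.

\begin{lem}\label{lem:adj}
Let $(X,\Si)$ be a marked manifold of type $(g,n)$, $g\geq1$, of strong simple type. Every basic class satisfies $|K\cdot\Si|\leq2g-2-n$.
\end{lem}

\begin{proof}
Blowing up a point of $\Si$ lowers $n$ by one and raises the maximum of $|K\cdot\Si|$ by one. So we may assume that $n$ is negative and odd. Take $w=0$ on $N_n$. The related bundle on $N_0$ is then odd on $\Si$.

Let $\fm\subset\hA$ be the ideal generated by $x-2$ and $H_1(\Si)$, and put $\bar G_k=G_k/\phi(N_k,\fm)$. Since $\rho(\fm)=\fm$, Proposition \ref{prop:G}(1) gives a surjection $\bar G_k\to\bar G_{k+1}$ whose kernel is spanned by $\phi(N_k,1)$. By Propositions \ref{prop:I}(3) and \ref{prop:known}(1), $\dim\bar G_0\leq2g-1$. So the space $\cF$ of power series
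$$e^{-ns^2/2}\,\xi\big(\phi(N_n,e^{s\Si})\big),\qquad\xi\in\bar G_n^*,$$
has dimension at most $2g-1-n$.

For $y\in\Sym^*(\Si^\perp)$, the functional $\alpha\mapsto\DD_X(y\alpha)$ factors through $\bar G_n$, by Proposition \ref{prop:I}(5) and strong simple type. Hence $\sum_Ka_Ke^{K\cdot C}e^{sK\cdot\Si}\in\cF$ for all $C\in\Si^\perp$. By the independence of exponentials in $C$,
\begin{equation}\label{eq:coset}
\sum_{K\in c}a_Ke^{sK\cdot\Si}\in\cF\qquad\text{for each coset $c$ of $\CC\Si$ in $H^2(X)$}.
\end{equation}
Applied to $B_{g,n}$, this shows that $\cF$ contains the $2g-1-n$ functions $e^{ks}$ with $k\equiv n\pmod2$ and $|k|\leq2g-2-n$. They are therefore a basis of $\cF$. For general $X$, the classes in one coset take distinct values on $\Si$, since $n\neq0$. So \eqref{eq:coset} gives the inequality.
\end{proof}

The second lemma is familiar for tori in odd classes (compare \cite{MS2,M4}), but we cannot assume that our rim tori are odd.

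\begin{lem}\label{lem:torus}
Let $X$ be closed, with $b_1=0$ and $b^+>1$. If $X$ contains a torus $T$ of square zero which is non-zero in $H_2(X)$, then $X$ is of simple type.
\end{lem}

\begin{proof}
Take $g=1$ and $w=0$ on $N_{-1}$. The related bundle on $N_0$ is odd on $\Si$, so $\wp G_0=0$, as $\nu_1=1$. By Proposition \ref{prop:G}(1), $\phi(N_{-1},\wp\Si)=\phi(N_{-1},\lambda)$ for some $\lambda\in\A_0$. Let $\lambda_0\in\cO$ be the component of $\lambda$ of exterior degree zero. In $\tilde X=X\#\bCP$ the torus $T'=T-E$ has square $-1$. Since $b_1=0$,
$$D_{\tilde X}(y\,\wp\,T')=D_{\tilde X}(y\,\lambda_0)\qquad\text{for all }y\in\CC[x]\otimes\Sym^*(T'^\perp).$$
The same holds with $-T'$ in place of $T'$. So both sides vanish.

Suppose that $X$ is not of simple type, and let $k\geq1$ be the largest integer with $D_X(\wp^k\,\cdot\,)\neq0$. By \cite[Theorem 6]{M5}, $D_X(e^{C+rx})$ has the form $e^{Q(C)/2+2r}\Psi_++e^{-Q(C)/2-2r}\Psi_-$, where $\Psi_\pm$ are finite sums of polynomials in $(C,r)$ times exponentials of linear forms in $C$. It follows that
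$$\DD_X(\wp^ke^C)=e^{Q(C)/2}\Psi(C),$$
where $\Psi\neq0$ is a finite sum of polynomials times exponentials. In particular $q(\partial_T)\Psi=0$ for some non-zero polynomial $q$.

Put $c=C\cdot T$, so that $C-cE$ is orthogonal to $T'$. The blow-up formula gives
$$\DD_{\tilde X}(\wp^ke^{C-cE+sT'})=e^{(Q(C)-c^2-s^2)/2}\,\Psi(C+sT)\cosh(c+s).$$
By the first paragraph, the derivative at $s=0$ vanishes. Thus $\partial_T\Psi=-\tanh(c)\Psi$. As $\partial_Tc=0$, we get $q(-\tanh c)\Psi=0$. This is impossible, because $c$ is a non-zero linear form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We begin with the last assertion. If $b_1(X_i)=0$, then $H_1(X_i^o)$ is spanned by the fibre. So the kernel of $H_1(Y_n)\to H_1(X_1^o)\oplus H_1(X_2^o)$ has dimension at least $2g-1>1$. Hence some class of $X$ cuts the neck in a class which is not a multiple of the fibre, and some rim torus is non-zero in $H_2(X)$. Now Lemma \ref{lem:torus} applies.

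For the formula, use Theorem \ref{thm:main2} with $w_1=w_2=0$. Taking $z_1=\wp$ and $z_2=1$ shows that $D_X(\wp e^{tD})=0$. So for $z_1=z_2=1+\frac x2$ its left hand side is $\pm2\DD_X(e^{tD})$. On the right hand side, $x$ acts as $2$, the classes in $H_1(\Si)$ act as zero, and the powers of $\Si$ are evaluated by differentiating
$$\DD_{X_1}(e^{tD_1+s\Si_1})=e^{t^2D_1^2/2}\sum_Ka_Ke^{tK\cdot D_1}\,e^{ns^2/2+s(t\tau+K\cdot\Si_1)}$$
and the analogous series for $X_2$. Therefore
\begin{equation}\label{eq:univ}
\pm\DD_X(e^{tD})=e^{t^2D^2/2}\sum_{K,L}c_{K\cdot\Si_1,\,L\cdot\Si_2}\,a_Kb_L\,e^{t(K\cdot D_1+L\cdot D_2)},
\end{equation}
where the $c_{k,l}$ depend only on $g,n,\tau,k,l$. They lie in $\CC$ if $\tau=0$ and in $\CC((t))$ if $\tau=1$.

Put $m=2g-2$. By symmetry we may assume $n\geq0$. By Lemma \ref{lem:adj}, the only relevant indices are
$$|k|\leq m-n,\qquad|l|\leq m+n,\qquad k\equiv l\equiv n\pmod2.$$
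If $n>m$ there are none, and both sides of the formula vanish. So let $n\leq m$.

\smallskip
\noindent\emph{Step 1: $c_{k,l}=0$ unless $|k|=m-n$ and $|l|=m+n$.}
Suppose $|k|\leq m-n-2$. Take $X_1=B_{g-1,n}$, with a trivial handle added to its surface, and $X_2=B_{g,-n}$. The pair $(k,l)$ then occurs in \eqref{eq:univ}, whose left hand side is zero by Lemma \ref{lem:vanish}. We may vary $D_1$ and $D_2$ independently by elements of $\Si_1^\perp$ and $\Si_2^\perp$. Different pairs $(K,L)$ give different characters of $\Si_1^\perp\times\Si_2^\perp$, and these are linearly independent over $\CC((t))$. So $c_{k,l}=0$. The case $|l|\leq m+n-2$ is the same with the two sides exchanged.

\smallskip
\noindent\emph{Step 2: the case $n=0$.}
The sum $B_{g,0}\#_\Si B_{g,0}$ is of simple type, and the main theorem of \cite{M2} says that our formula holds for it. That theorem is stated for $w$ odd on $\Si$, and the sign rule of Proposition \ref{prop:KM} converts it to $w=0$. By the same independence of characters, for $\tau=1$ we obtain
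$$c_{\epsilon m,\,\epsilon m}=\epsilon^{g-1}2^{7g-9}e^{2\epsilon t},\qquad c_{\epsilon m,\,-\epsilon m}=0,$$
up to one common sign. This proves the formula for all splittings with $\tau=1$.

If both $\Si_i$ are non-zero in homology, these splittings form an affine hyperplane, not through the origin, in the space of all splittings. The terms of each degree in the formula are homogeneous polynomials on that space, so the formula holds everywhere. If one $\Si_i$ is zero in homology, then only $\tau=0$ occurs, and all basic classes of $X_i$ vanish on $\Si_i$. As $m>0$, both sides are then zero by Step 1.

\smallskip
\noindent\emph{Step 3: the case $0<n\leq m$.}
We move $n$ blow-ups across the neck, a device found in \cite{Go}. Blow up $\Si\times S^2$ at $n$ points of $\Si\times\{\infty\}$, and let $W$ be the complement of neighbourhoods of the two sections at $0$ and $\infty$. Then $W$ is the complement of $N_{-n}$ in $N_0\#n\bCP$. Contracting instead the other components of the $n$ reducible fibres shows that $W$ is also the complement of $N_0$ in $N_n\#n\bCP$. So, for suitable identifications,
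$$B_{g,n}\#_\Si B_{g,-n}=B^o_{g,n}\cup W\cup B^o_{g,0}=B_{g,0}\#_\Si B_{g,0}.$$

Take $D=D_1^o+D_2^o$ with $D_1^o\in H_2(B^o_{g,n})$ and $D_2^o\in H_2(B^o_{g,0})$. Let $e_1$ be the value on $D_1^o$ of the sum of the exceptional classes of $B_{g,n}$, and define $e_2$ likewise for $B_{g,0}$. The $n$ exceptional classes that are moved vanish on these cycles. In both descriptions of the manifold, $a_Kb_L=2^{-2m}$. Computing $\DD_X(e^D)$ by Step 1 in the first description and by Step 2 in the second, we find
$$\sum_{\substack{|k|=m-n\\|l|=m+n}}c_{k,l}\,e^{\operatorname{sgn}(k)e_1+\operatorname{sgn}(l)e_2}
=\pm2^{7g-9}\sum_{\epsilon=\pm1}\epsilon^{g-1}e^{\epsilon(e_1+e_2)}.$$
The linear form $e_2$ is non-zero. So is $e_1$, unless $n=m$, in which case $k=0$ is the only index. In both cases the exponentials on the left are independent. Hence, up to one common sign,
$$c_{\epsilon(m-n),\,\epsilon(m+n)}=\epsilon^{g-1}2^{7g-9},$$
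and the remaining coefficients vanish. Substituting in \eqref{eq:univ} and choosing the homology orientation of $X$ completes the proof.
\end{proof}

\end{document}
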